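# Fractional Zero-Point Angular Momentum of Aharonov–Bohm Fluxes without Rotational Symmetry: An Exact Sum Rule in a "Spectator" Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fractional zero-point angular momentum has been derived by Dirac brackets for a trapped ion in a uniform "spectator" magnetic field, with one Aharonov–Bohm (AB) solenoid on the trap axis. We treat any finite number of solenoids at arbitrary positions and prove that the limit of vanishing kinetic energy exists as an operator limit. In this limit the commutator of the coordinates acquires a correction whose trace is exactly the total reduced flux $\beta$. The gauge-invariant angular momentum has levels $\hbar(n+\delta_n)$ with $\delta_n\to\beta$. For thin solenoids not all on the axis, the $\delta_n$ increase strictly, the zero-point value obeys explicit bounds, and we find the leading term of the factorially small difference $\beta-\delta_n$. The offset $\beta$ also occurs at every finite mass and in anisotropic traps. Without the spectator field only finitely many levels survive the limit, and we count them.

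---

A charged particle responds to a magnetic flux even when it moves only where the field vanishes [1]. This Aharonov–Bohm (AB) effect is best known from interference, but it also changes the spectra of bound particles.

One such change is a fractional shift of the angular momentum, studied by Peshkin, Talmi and Tassie and by Wilczek [2]. Lewis discussed the AB effect for trapped ions [3]. Kastrup examined the possibility of orbital spectra $\hbar(n+\delta)$ with fractional $\delta$ [4].

Zhang [5] combined a solenoid with a harmonic trap and a uniform "spectator" field, and took the massless limit of Dunne, Jackiw and Trugenberger [6]. By Dirac brackets he obtained a flux-dependent zero-point angular momentum, and he argued that the spectator is indispensable. The construction was later carried over to neutral atoms [7, 8]. These works assume rotational symmetry and quantize after taking the limit. Ma et al. [8] found that the resulting energies match those of the full system only after a finite, flux-dependent subtraction.

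For fluxes at arbitrary positions, the zero modes of the kinetic energy are known [9]. Mine [10] bounded the number of eigenvalues between Landau levels by treating solenoids as a perturbation of a canonical commutation relation. Quantum Hall droplets near solenoids [11] and the associated planar orthogonal polynomials [12] have also been studied. To our knowledge, the levels of the trapped ion and its induced angular momentum have not been determined in this setting.

In this paper we remove the symmetry assumption and take the limit in the quantum theory itself, Eq. (10). The central result is the sum rule (13), valid for all positions, shapes and strengths of the solenoids. It fixes the asymptotic offset of the angular momentum, including its integer part, Eq. (14). For thin solenoids we also control every level, including the lowest, Eqs. (16) and (17), and obtain the sharp rate (22). We then turn to finite mass, anisotropic traps and the role of the spectator.

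We consider an ion of mass $\mu$ and charge $q>0$ in the time-averaged trap of Ref. [5]. The axial motion separates, so we keep only the plane. The spectator field $B_c>0$ is uniform, and $\omega_c=qB_c/\mu c$. The AB field has two parts, one of which may be absent:

- $N$ thin solenoids at distinct points $w_j$, with non-integer fluxes $\alpha_j$ in units of $2\pi\hbar c/q$ and the regular (Friedrichs) boundary condition;
- a bounded, compactly supported field $B_0(x)$ of any sign, which describes penetrable solenoids of finite cross-section.

With $\boldsymbol\Pi=\mathbf p-q\mathbf A/c$, the Hamiltonian is

$$H=\frac{\boldsymbol\Pi^2}{2\mu}-\frac{q\hbar}{2\mu c}(B_c+B_0)+\frac12\mu\omega_P^2x_ix_i .\tag{1}$$

For thin solenoids the middle term only subtracts the constant $\hbar\omega_c/2$. For $B_0\neq0$ it is the Zeeman energy of a polarized particle with $g=2$, and our statements on finite cross-sections assume this term. Impenetrable solenoids of finite radius are not treated. The gauge-invariant angular momentum is

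$$J=\epsilon_{ij}x_i\Pi_j+\frac{qB_c}{2c}x_ix_i .\tag{2}$$

Outside a circular solenoid of flux $\Phi$ on the axis, $J$ is the canonical angular momentum minus $q\Phi/2\pi c$.

We measure lengths in units of $(2\hbar c/qB_c)^{1/2}$ and write $z=x_1+ix_2$. Put $\beta_j=\lceil\alpha_j\rceil-\alpha_j\in(0,1)$ and $\sigma=-B_0/\pi B_c$. The solenoids are described by the measure

$$\nu=\sum_j\beta_j\delta_{w_j}+\sigma\,d^2z,\qquad \beta\equiv\nu(\mathbb C)=\sum_j\lceil\alpha_j\rceil-\frac{q\Phi}{2\pi\hbar c},\tag{3}$$

where $\Phi$ is the total AB flux. Let $R$ be the largest value of $|w|$ on the support of $\nu$, and define

$$U(z)=\int\ln|z-w|\,d\nu(w),\qquad W=e^{-|z|^2+2U},\qquad (\mathcal Cf)(z)=\int\frac{f(w)\,d\nu(w)}{z-w},\qquad G=\mathcal C1=2\partial U.\tag{4}$$

Below, $C$ denotes constants that may depend on $\nu$. We have $e^U\le C(1+|z|)^\beta$ everywhere, with a reverse inequality outside a disc. Since $\beta_j<1$, we have $e^{-U}\in L^p_{\rm loc}$ for some $p>2$. Since $\beta_j>0$, each $1/(z-w_j)$ lies in $L^2(W)$, and so $\|\mathcal Cf\|\le C\sup_{\operatorname{supp}\nu}|f|$. Norms and inner products refer to $L^2(W)$.

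A single-valued gauge transformation replaces $\alpha_j$ by $-\beta_j$ and brings the dimensionless vector potential to the form $\frac12(\partial_2,-\partial_1)\ln W$. For $\psi=W^{1/2}u$ we then have $(\Pi_1+i\Pi_2)\psi=-2iW^{1/2}\bar\partial u$. Set $\omega^*=\omega_P^2/\omega_c$, $\varepsilon=\omega_P^2/\omega_c^2$ and $H=\hbar\omega^*h_\varepsilon$. The quadratic forms become

$$h_\varepsilon[u]=\varepsilon^{-1}\|\bar\partial u\|^2+\|zu\|^2,\qquad J[u]/\hbar=\|zu\|^2-\|u\|^2-2\operatorname{Re}\langle zu,\bar\partial u\rangle .\tag{5}$$

The limit of vanishing kinetic energy is $\varepsilon\to0$. It can be read as $\mu\to0$ at fixed $B_c$ and $\mu\omega_P^2$, or as $\omega_c\gg\omega_P$ at fixed mass.

In (5), $\bar\partial$ is the distributional derivative on the whole plane, with its maximal domain in $L^2(W)$. Smooth functions with compact support away from the $w_j$ form a core. Indeed, one may cut off at infinity, then mollify (locally $W$ is a Muckenhoupt $A_2$ weight), and then remove a disc of radius $r$ about $w_j$ at a cost $O(r^{\beta_j})$ in the graph norm. Thus (5) is the Friedrichs realization. Integration by parts on this core gives

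$$\langle\bar\partial u,f\rangle=\langle u,f^\sharp\rangle,\qquad f^\sharp=(\bar z-G)f-\partial f,\tag{6}$$

for all $u$ in the domain of $\bar\partial$ and all smooth $f$ that grow at most polynomially together with their gradient.

The operator $h_\varepsilon$ has compact resolvent. On a form-bounded set, Hölder's inequality bounds $u$ and $\bar\partial u$ in $L^{p_1}_{\rm loc}$, where $1/p_1=1/2+1/p<1$. The Calderón–Zygmund and Rellich theorems give compactness in $L^2_{\rm loc}$. The weight $W$ is locally bounded, and $\|zu\|$ controls the tails.

We now construct the reduced system. Let $\mathcal F$ be the space of entire functions in $L^2(W)$, let $P$ be the orthogonal projection onto it, and let $Q=1-P$. On a disc, an entire function is controlled by its norm on a surrounding annulus. Hence $\mathcal F$ is closed, evaluation on compact sets is bounded, and the norm of $\mathcal F$ is equivalent to the one with radial weight $(1+|z|)^{2\beta}e^{-|z|^2}$. In particular Taylor series converge in $\mathcal F$, and also in the norm $\|zf\|$ when this is finite.

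There is a $\gamma>0$ such that

$$\gamma\|Qu\|^2\le\|\bar\partial u\|^2 .\tag{7}$$

To prove this we use the standard weighted Cauchy kernel [13],

$$(Sg)(z)=\frac1\pi\int\frac{e^{\bar\zeta(z-\zeta)}}{z-\zeta}\,g(\zeta)\,d^2\zeta,\qquad \bar\partial Sg=g .$$

After conjugation by $W^{1/2}$, the modulus of the kernel is at most $Ck(z-\zeta)m(\zeta)$, where

$$k(z)=(1+|z|)^{|\beta|}e^{-|z|^2/2}/|z|,\qquad m(\zeta)=(1+|\zeta|)^\beta e^{-U(\zeta)}.$$

Here $k\in L^r$ for all $1\le r<2$, and $m\in L^\infty+L^p$. By the inequalities of Hölder and Young, $S$ is bounded. Since $u-S\bar\partial u\in\mathcal F$, we have $Qu=QS\bar\partial u$, and (7) follows.

For a bounded real Lipschitz function $\chi$, Eq. (7) gives $\|[P,\chi]\|=\|Q\chi P\|\le\gamma^{-1/2}\|\bar\partial\chi\|_\infty$. Taking $\chi=\min(|z|,M)$ and $M\to\infty$ shows that $P$ preserves the domain of multiplication by $z$. Equation (7) also shows that $X=Q\bar zP$ extends to a bounded operator on $\mathcal F$, with $\bar\partial Xf=f$.

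Let $Z$ be multiplication by $z$ in $\mathcal F$. On $\mathcal F\oplus\mathcal F^\perp$, multiplication by $z$ is block diagonal apart from the bounded block $X^\dagger$. Taking adjoints, we find $Z^\dagger=P\bar z$ with the same domain as $Z$. Therefore $\|Zf\|^2=\|Z^\dagger f\|^2+\|Xf\|^2$, that is,

$$Z^\dagger Z-ZZ^\dagger=X^\dagger X\equiv1+K .\tag{8}$$

Put $T=Z^\dagger Z$ and denote its eigenvalues by $0<\lambda_0\le\lambda_1\le\cdots$. By (5), the restrictions of $H$ and $J$ to $\mathcal F$ are $\hbar\omega^*T$ and $\hbar(T-1)$. The reduced angular momentum is thus conserved even without rotational symmetry.

We next show that this reduced system is the limit of the full one. Write $V=|z|^2$, so that $|\bar\partial V|^2\le V$, and decompose $u=f+v$ with $f=Pu$. Applying (7) to $\min(V,M)f$ and letting $M\to\infty$ gives

$$|\langle v,Vf\rangle|\le\gamma^{-1/2}\|v\|\,\langle f,Vf\rangle^{1/2}.$$

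Hence $\langle u,Vu\rangle\ge(1-\kappa)\langle f,Vf\rangle-\|v\|^2/\kappa\gamma$ for any $\kappa>0$. For small $\varepsilon$ we choose $\kappa=2\varepsilon/\gamma^2<1$ and use (7) again to obtain

$$h_\varepsilon\ge(1-\kappa)T\oplus\frac{\gamma}{2\varepsilon}.\tag{9}$$

Trial functions in $\mathcal F$ give $h_\varepsilon^{-1}\ge T^{-1}P$. Consequently the eigenvalues $E_n$ and the inverse of $h_\varepsilon$ satisfy

$$\min\Big\{\Big(1-\frac{2\varepsilon}{\gamma^2}\Big)\lambda_n,\ \frac\gamma{2\varepsilon}\Big\}\le E_n\le\lambda_n,\qquad \|h_\varepsilon^{-1}-T^{-1}P\|=O(\varepsilon).\tag{10}$$

The angular momentum converges as well. Normalized $n$-th eigenvectors $u_\varepsilon$ converge, along subsequences, to eigenvectors of $T$ with eigenvalue $\lambda_n$. Lower semicontinuity and $E_n\le\lambda_n$ give $\|zu_\varepsilon\|^2\to\lambda_n$, while $\|\bar\partial u_\varepsilon\|^2\le\varepsilon\lambda_n$. By (5), $J[u_\varepsilon]\to\hbar(\lambda_n-1)$.

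Now we compute the correction $K$. Let $f$ and $g$ be polynomials. By (6), $f^\sharp\perp\mathcal F$. Also $Gf-\mathcal Cf$ is a polynomial. Projecting the identity $\bar zf=f^\sharp+f'+Gf$ therefore gives

$$Z^\dagger f=f'+Gf-Q\mathcal Cf,\qquad Xf=f^\sharp+Q\mathcal Cf .\tag{11}$$

From (6) and $\bar\partial Xg=g$ we get $\langle Xg,f^\sharp\rangle=\langle g,f\rangle$. Hence

$$\langle g,Kf\rangle=\langle Q\mathcal Cg,Q\mathcal Cf\rangle+\langle g^\sharp,\mathcal Cf\rangle .$$

We evaluate the last term with (6). The part of $\mathcal Cf$ that comes from $\sigma$ has $\bar\partial$-derivative $\pi\sigma f$. Each pole $1/(z-w_j)$ contributes zero, because cutting it off at radius $r$ leaves a term $O(r^{2\beta_j})$. By continuity, for all $f,g\in\mathcal F$,

$$\langle g,Kf\rangle=\langle Q\mathcal Cg,Q\mathcal Cf\rangle+\pi\langle g,\sigma f\rangle .\tag{12}$$

Let $\tau_m(f)$ be the $m$-th Taylor coefficient of $f$. Cauchy's estimate gives $\|\tau_m\|\le C_\rho\rho^{-m}$ for every $\rho>0$, and (12) gives $\|Kz^m\|\le CR^m$. So the expansion $Kf=\sum_m\tau_m(f)Kz^m$ converges in trace norm, and $\operatorname{Tr}K=\sum_m\tau_m(Kz^m)$. By (8),

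$$\tau_m(Kz^m)=\tau_m(Z^\dagger z^{m+1})-\tau_{m-1}(Z^\dagger z^m)-1,\qquad\tau_{-1}=0 .$$

The sum up to $m=M$ telescopes to $\tau_M(Z^\dagger z^{M+1})-(M+1)$. By (11),

$$Z^\dagger z^{M+1}=(M+1)z^M+\int\frac{z^{M+1}-w^{M+1}}{z-w}\,d\nu(w)+P\mathcal Cz^{M+1}.$$

The coefficient of $z^M$ in the integral is $\beta$. The last term contributes $O((R/\rho)^M)$, which tends to zero for $\rho>R$. We obtain the sum rule

$$\boxed{\operatorname{Tr}\big([Z^\dagger,Z]-1\big)=\beta .}\tag{13}$$

It is reminiscent of the Berger–Shaw theory of self-commutators [14]. For one thin solenoid on the axis, $K=\beta|0\rangle\langle0|$, which is the quasihole algebra of the Chern–Simons matrix model [15].

We turn to the levels of the angular momentum. The operator $Z$ is injective, and its range $\{f:f(0)=0\}$ has codimension one. By the commutation method [16], which Mine applied to the kinetic momenta [10], the eigenvalues of $ZZ^\dagger$ are $0,\lambda_0,\lambda_1,\dots$. Put $\lambda_{-1}=0$. Along the analytic family $ZZ^\dagger+1+tK$, $0\le t\le1$, the $n$-th eigenvalue moves from $\lambda_{n-1}+1$ to $\lambda_n$.

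Except at countably many $t$, the derivatives of these eigenvalues are the diagonal elements of $K$ in an orthonormal eigenbasis. Integrating in $t$, we find that the increments $d_n=\lambda_n-\lambda_{n-1}-1$ satisfy $\sum|d_n|\le\|K\|_1$ and $\sum d_n=\operatorname{Tr}K$. The reduced angular momentum and energy therefore have the levels

$$\boxed{J_n=\hbar(n+\delta_n),\qquad \mathcal E_n=\hbar\omega^*(n+1+\delta_n),\qquad \delta_n=\sum_{k=0}^nd_k\longrightarrow\beta .}\tag{14}$$

If $\sigma\ge0$, then $K\ge0$ by (12), and $\delta_n$ is nondecreasing. If instead $N=0$ and $\sigma\le0$, then $-2U$ is subharmonic. Hörmander's theorem [17] then solves $\bar\partial u=f$ with $\|u\|\le\|f\|$. In that case $\|X\|\le1$ and $K\le0$, so $\delta_n$ is nonincreasing.

More can be said for thin solenoids ($\sigma=0$). The functions $Q(z-w_j)^{-1}$ are linearly independent, since no nontrivial combination of the poles is entire. By (12), $K$ has rank exactly $N$, and $Kf=0$ only if $f(w_j)=0$ for all $j$. For any $\nu$, the first identity in (11) extends to the domain of $Z$ and gives

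$$Tf=Lf-Q\mathcal C(zf),\qquad L=z\partial+1+zG .\tag{15}$$

Suppose that $\sigma=0$ and some $d_n$ vanishes. The derivative formula above then produces an eigenvector $f$ of $T$ with $Kf=0$, so $Lf=\lambda f$. Let $f$ vanish to order $m\ge1$ at a point $w_j\neq0$. Then $Lf$ vanishes there to order exactly $m-1$, because $w_j(m+\beta_j)\ne0$. This is a contradiction. Hence, if at least one thin solenoid is off the axis,

$$0<\delta_0<\delta_1<\delta_2<\cdots<\beta .\tag{16}$$

For $\sigma=0$ the zero-point value also has an explicit lower bound. For a polynomial $f$, let $\mathcal M(x)$ be the mean of $|f|^2e^{2U}$ over the circle $|z|^2=x=r^2$. Integration by parts gives

$$\frac{\|zf\|^2}{\|f\|^2}-1=\frac{\int_0^\infty x\mathcal M'e^{-x}dx}{\int_0^\infty\mathcal Me^{-x}dx}.$$

Fix $r$ different from all $|w_j|$. In the disc of radius $r$, the function $|f|^2e^{2U}$ is a subharmonic function times $\prod_{|w_j|<r}|b_j|^{2\beta_j}$, where $b_j=r(z-w_j)/(r^2-\bar w_jz)$. On the boundary circle $|b_j|=1$ and $r\partial_r\ln|b_j|\ge(r-|w_j|)/(r+|w_j|)$. The normal derivative of the subharmonic factor has nonnegative mean. Therefore

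$$x\mathcal M'\ge\mathcal M\sum_j\beta_j\frac{(r-|w_j|)_+}{r+|w_j|}.$$

Both factors on the right are nondecreasing in $x$, so Chebyshev's integral inequality applies to the measure $e^{-x}dx$. Each fraction is at least $(1-2|w_j|/r)_+$. Minimizing over $f$, we obtain

$$\sum_j\beta_j\big(1-2\sqrt\pi\,|w_j|\big)_+\le\delta_0\le\sum_j\beta_j .\tag{17}$$

Thin solenoids well within a magnetic length of the axis thus induce nearly the full value $\hbar\beta$ in the ground state, whatever their arrangement.

How quickly does $\delta_n$ approach $\beta$? We return to general $\nu$ and set

$$g(t)=\exp\Big[-\int\ln(1-wt)\,d\nu(w)\Big]=\sum_mg_mt^m,\qquad \Psi_n=z^ng(1/z),\qquad\Lambda_n=n+1+\beta .$$

For $|z|>R$ we have $L\Psi_n=\Lambda_n\Psi_n$ and $|\Psi_n|^2W=|z|^{2n+2\beta}e^{-|z|^2}$. Let $\phi_n=\sum_{m\le n}g_mz^{n-m}$ be the polynomial part of $\Psi_n$. For any $\rho>R$, Cauchy's estimates for $g_m$ give $\phi_n=O(\rho^n)$ on $|z|\le\rho$ and $\phi_n-\Psi_n=O(\rho^n)$ on $|z|\ge\rho$. Hence, uniformly for bounded $a\ge0$,

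$$\|e^{-a|z|^2}\phi_n\|^2=\pi\Gamma(\Lambda_n)(1+2a)^{-\Lambda_n}(1+o(1)).\tag{18}$$

Moreover,

$$(L-\Lambda_n)\phi_n=\mathcal C(z\phi_n)\equiv r_n,\qquad\|r_n\|=O(\rho^n).\tag{19}$$

Indeed, the two sides of the equation differ by a polynomial, and both are $O(1/z)$ at infinity. By (15), $(T-\Lambda_n)\phi_n=Pr_n$.

By (14), for large $n$ every $\lambda_k$ with $k\ne n$ is at distance at least $1/2$ from $\Lambda_n$. Let $f_n$ be the normalized $n$-th eigenvector, and write $\phi_n=\mathcal N_nf_n+y_n$ with $y_n\perp f_n$ and $\mathcal N_n>0$. Then $y_n$ is the reduced resolvent of $T$ at $\Lambda_n$ applied to $Pr_n$. It follows that

$$\|y_n\|\le2\|r_n\|,\qquad\|Zy_n\|^2=O(n\|r_n\|^2),\qquad\mathcal N_n^2\sim\pi\Gamma(\Lambda_n).$$

The vector $\tilde f_n=Zf_{n-1}/\sqrt{\lambda_{n-1}}$ is a normalized eigenvector of $ZZ^\dagger$, so (8) gives the exact relation

$$d_n\langle\tilde f_n,f_n\rangle=\langle\tilde f_n,Kf_n\rangle .\tag{20}$$

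Since $z\phi_{n-1}=\phi_n-g_n$, we have

$$\mathcal N_{n-1}\sqrt{\lambda_{n-1}}\,\tilde f_n=\phi_n-g_n-zy_{n-1},$$

and therefore $\langle\tilde f_n,f_n\rangle\to1$. By (12), the right side of (20) involves only values on the support of $\nu$, where both vectors are $O(\rho^n/\mathcal N_n)$. Summing $d_k$ over $k>n$ and absorbing powers of $n$ into $\rho$, we obtain

$$\beta-\delta_n=O(\rho^{2n}/n!)\qquad\text{for every }\rho>R .\tag{21}$$

For thin solenoids with $R>0$ we can find the leading term. Let $\beta_*$ be the largest $\beta_j$ among the solenoids with $|w_j|=R$, and let $\mathcal S$ be the set of those outermost solenoids that attain it. The generating function of the numbers $\phi_n(w_j)$ is

$$\sum_n\phi_n(w_j)t^n=(1-w_jt)^{-1}\prod_k(1-w_kt)^{-\beta_k}.$$

By Darboux's method [18], each singularity $(1-wt)^{-b}$ on the circle of convergence contributes $w^nn^{b-1}/\Gamma(b)$ times the value of its regular cofactor, with relative error $O(1/n)$. Thus $g_n=O(R^nn^{\beta_*-1})$ and $\phi_n(w_j)=R^nn^{\beta_*}(\xi_j(n)+o(1))$. Here $\xi_j=0$ for $j\notin\mathcal S$, and

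$$\xi_j(n)=\frac{(w_j/R)^n}{\Gamma(1+\beta_*)}\prod_{k\neq j}\Big(1-\frac{w_k}{w_j}\Big)^{-\beta_k}\qquad(j\in\mathcal S).$$

The $r_n$ now lie in a fixed $N$-dimensional space. The reduced resolvents are uniformly bounded and tend to zero on each eigenvector, so they tend to zero strongly. Hence $\|y_n\|=o(R^nn^{\beta_*})$. Inserting these estimates into (12) and (20) gives

$$d_n=(A_n+o(1))\frac{R^{2n}n^{2\beta_*}}{\pi\Gamma(\Lambda_n)},\qquad A_n=\Big\|Q\sum_{j\in\mathcal S}\frac{\beta_*\xi_j(n)}{z-w_j}\Big\|^2 .$$

By linear independence, $A_n$ stays between two positive constants. It is constant if $\mathcal S$ has one element. The first term dominates the tail sum, and so

$$\beta-\delta_n=\big(A_{n+1}+o(1)\big)\,\frac{R^{2n+2}\,n^{2\beta_*-\beta-1}}{\pi\,n!}.\tag{22}$$

The reduced spectrum therefore determines the total reduced flux $\beta$, the distance $R$ of the outermost solenoids, and their largest reduced flux $\beta_*$.

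One thin solenoid at $w\neq0$ can be solved completely. Put $s=|w|^2$. Angular integration about $w$ shows that $Q(z-w)^{-1}=e^{\bar w(z-w)}/(z-w)$. An eigenfunction has $f(w)\ne0$, by the argument leading to (16), so we normalize $f(w)=1$. With $z=wt$, Eq. (15) makes $Tf=\lambda f$ a first-order equation. Its solution regular at $t=1$ is

$$t^{1-\lambda}(1-t)^\beta f=\beta\int_t^1x^{-\lambda}(1-x)^{\beta-1}e^{s(x-1)}dx .$$

For non-integer $\lambda$, this $f$ is entire exactly when the integral from $0$ to $1$, continued analytically in $\lambda$, vanishes. It is then of exponential type and is an eigenfunction. The continued integral equals $B(\beta,1-\lambda)\,{}_1F_1(\beta;1+\beta-\lambda;-s)$. In view of (16), $\delta_n$ is the unique root in $(0,\beta)$ of

$${}_1F_1(\beta;\ \beta-n-\delta;\ -|w|^2)=0 .\tag{23}$$

In particular $\delta_0=\beta(1-|w|^2)+O(|w|^4)$ for a small displacement.

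The offset $\beta$ is present before any limit is taken. For general $\nu$ and any $\varepsilon>0$, define $a>0$ by $a(1+a)=\varepsilon$, and put $u_n=e^{-a|z|^2}\phi_n$. By (5) and (6),

$$h_\varepsilon u_n=e^{-a|z|^2}\Big[\frac a\varepsilon L+\Big(1-\frac{a(1+a)}{\varepsilon}\Big)|z|^2\Big]\phi_n=\frac a\varepsilon\,e^{-a|z|^2}L\phi_n .$$

Likewise $J/\hbar=z\partial-\bar z\bar\partial+zG$ gives $Ju_n=\hbar e^{-a|z|^2}(L-1)\phi_n$. The slow frequency of the trap is

$$\omega_-=\frac{a\,\omega^*}{\varepsilon}=\tfrac12\Big(\sqrt{\omega_c^2+4\omega_P^2}-\omega_c\Big).$$

By (18) and (19), the normalized vectors $\hat u_n$ satisfy

$$\Big\|\Big(\frac H{\hbar\omega_-}-n-1-\beta\Big)\hat u_n\Big\|+\Big\|\Big(\frac J\hbar-n-\beta\Big)\hat u_n\Big\|=O\Big(\frac{\rho^n}{\sqrt{n!}}\Big),\qquad\rho>R(1+4\varepsilon)^{1/4}.\tag{24}$$

At every mass, $H$ therefore has eigenvalues factorially close to $\hbar\omega_-(n+1+\beta)$.

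For small $\varepsilon$ these eigenvalues can be labelled. The estimate (24) is uniform for $\varepsilon\le1$ when $\rho>5^{1/4}R$. Take $n_0\le n\le c_0/\varepsilon$, with $n_0$ large and $c_0$ small, both independent of $\varepsilon$. Equations (10) and (14) then give $E_{n-1}<\Lambda_n-\frac12$ and $E_{n+1}>\Lambda_n+\frac12$, while $|a\Lambda_n/\varepsilon-\Lambda_n|\le\varepsilon\Lambda_n<\frac14$. So the eigenvalue produced by (24) is exactly the $n$-th one.

The trap need not be isotropic either. After a rotation, any positive quadratic trap is proportional to $V=|y|^2$ with $y=z\cosh\theta+\bar z\sinh\theta$. Since $|\bar\partial V|^2\le e^{2|\theta|}V$, the proof of (10) applies with $\kappa=2e^{2|\theta|}\varepsilon/\gamma^2$.

Let $Y=PyP=Z\cosh\theta+Z^\dagger\sinh\theta$. The block argument leading to (8) shows that $Y$ and $Y^\dagger$ are closed on the domain of $Z$, with $Y^\dagger Y-YY^\dagger=X^\dagger X=1+K$. The operator $Y$ is injective because $X$ is. Since the domain of $Z$ embeds compactly in $\mathcal F$, $Y$ is Fredholm, and by continuity in $\theta$ its index is $-1$. The proof of (14) therefore applies to $Y^\dagger Y$.

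The reduced Hamiltonian is $Y^\dagger Y+(1+K)\sinh^2\theta$. A trace-class term shifts the $n$-th eigenvalue by $o(1)$, so

$$\mathcal E_n=\hbar\omega^*\big(n+\cosh^2\theta+\beta+o(1)\big).\tag{25}$$

Without solenoids $K=0$ and $\mathcal E_n=\hbar\omega^*(n+\cosh^2\theta)$. The induced offset is again $\beta$.

To see what the spectator does, we set $B_c=0$. We keep the flux measure $\nu$, with $\sigma$ equal to minus the flux density in flux quanta, and use any unit of length. The Hamiltonian is again proportional to the form (5), now with $W=e^{2U}$ and with $\varepsilon\propto\mu$ at fixed trap stiffness. The compactness argument is unchanged.

If $E_n$ stays bounded as $\varepsilon\to0$, the first $n+1$ eigenvectors converge along a subsequence to orthonormal entire functions with $\|zf\|<\infty$. Conversely, such functions are trial functions with bounded energy. Since $W\asymp|z|^{2\beta}$ at infinity, they are the polynomials of degree less than $-\beta-2$. Hence

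$$\#\{\text{levels that stay bounded}\}=\max\{0,\lceil-\beta\rceil-2\}.\tag{26}$$

For thin solenoids $\beta>0$ and no level survives, which proves a precise form of the negative claim of Ref. [5]. A penetrable solenoid with $q\Phi/2\pi\hbar c>3$ retains two or more levels. These are Aharonov–Casher states [9], which enter the solenoid. The surviving space is always finite-dimensional, so an infinite ladder such as (14) does require the spectator.

Finally, the offset cannot be removed by a gauge transformation, since it appears in the energy levels and in the gauge-invariant operator (2). This also clarifies the symmetric case. For one thin solenoid on the axis, $\delta_n=\beta$ for every $n$. The canonical angular momentum $J+q\Phi/2\pi c$ then takes the values $\hbar(n+\lceil\alpha\rceil)$, which are integer multiples of $\hbar$.

Quantizing the Dirac bracket as in Refs. [5, 7, 8] amounts to setting $K=0$. This transfers the fraction from the energy to the canonical angular momentum. Equations (10) and (13) show that the limit of the full quantum system keeps the fraction in $J$ and in the energy, in agreement with Ref. [2]. The omitted term $K$ accounts for a flux-dependent subtraction of the kind required in Ref. [8].

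In summary, the fractional angular momentum induced by AB fluxes survives the loss of rotational symmetry. In the limit of vanishing kinetic energy the solenoids add a trace-class term to the commutator of the coordinates. Its trace is the total reduced flux, which fixes the asymptotic offset of the levels. For thin solenoids the offset builds up monotonically from a zero-point value bounded by (17), at the rate (22). It also appears in the energy levels at finite mass and in anisotropic traps.
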